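# A short proof of uniform regularity for quasi-reversibility solutions in polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourgeois and Chesnel proved $H^s$ estimates, with explicit dependence on the regularization parameter, for the mixed quasi-reversibility approximation of the Cauchy problem for the Laplacian in a polygon. We give a short elementary proof of their theorem at full strength. At a corner where the boundary conditions change, a rotation of the two unknowns and a reflection in the bisector turn the system into one scalar equation with a quasi-periodic boundary condition. A Fourier series and one integration by parts then give the estimate. The same scalar lemma covers all other corners.

## 1. The theorem and what is new

Let $\Omega\subset\mathbb R^2$ be a bounded connected Lipschitz polygon whose edges are divided into two nonempty families, forming $\Gamma$ and $\tilde\Gamma$. A vertex is *pure* if its two edges belong to the same family, and *mixed* otherwise. Its interior angle is denoted by $\omega\in(0,2\pi)$. A pure vertex of angle $\pi$ is regarded as an ordinary point of an edge; mixed vertices of angle $\pi$ are allowed. Norms without subscript are $L^2$ norms. Put

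$$V_0=\{v\in H^1(\Omega):v|_\Gamma=0\},\qquad \tilde V_0=\{v\in H^1(\Omega):v|_{\tilde\Gamma}=0\}.$$

Let $f\in L^2(\Omega)$ be real-valued. We call $f$ *compatible* if the Cauchy problem $-\Delta u_{\rm ex}=f$ in $\Omega$, $u_{\rm ex}=\partial_\nu u_{\rm ex}=0$ on $\Gamma$, has a solution in $H^1(\Omega)$. This means

$$u_{\rm ex}\in V_0,\qquad \int_\Omega\nabla u_{\rm ex}\cdot\nabla\psi=\int_\Omega f\psi\quad(\psi\in\tilde V_0).\tag{1}$$

For $\varepsilon>0$ and arbitrary $f$, the quasi-reversibility solution is the pair $(u,\lambda)=(u_\varepsilon,\lambda_\varepsilon)\in V_0\times\tilde V_0$ satisfying

$$\int_\Omega\nabla(\varepsilon u+\lambda)\cdot\nabla\varphi=0\quad(\varphi\in V_0),\qquad
\int_\Omega\nabla(u-\lambda)\cdot\nabla\psi=\int_\Omega f\psi\quad(\psi\in\tilde V_0).\tag{2}$$

**Theorem** (Bourgeois–Chesnel [2, Theorem 3.1]). *Let $s\le2$ satisfy $s<1+\pi/\omega$ at every pure vertex and $s<1+\pi/(2\omega)$ at every mixed vertex. Then $u_\varepsilon,\lambda_\varepsilon\in H^s(\Omega)$ for every $\varepsilon>0$. For $0<\varepsilon\le1$,*

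$$\varepsilon\|u_\varepsilon\|_{H^s}+\sqrt\varepsilon\,\|\lambda_\varepsilon\|_{H^s}\le C\|f\|,$$

*and, if $f$ is compatible,*

$$\sqrt\varepsilon\,\|u_\varepsilon\|_{H^s}+\|\lambda_\varepsilon\|_{H^s}\le C\big(\|u_{\rm ex}\|_{H^1}+\|\Delta u_{\rm ex}\|\big).$$

*The constant depends only on $\Omega$, $\Gamma$ and $s$.*

This is the full range of [2], including the endpoint $s=2$ when no pure vertex is reentrant and all mixed angles are acute.

**The previous proof.** To my knowledge, the only earlier proof is that of [2]. At pure vertices it quotes Grisvard's singular expansions. At mixed vertices, where the difficulty lies, it carries out Kondratiev's method [5] while tracking $\varepsilon$. This involves the Laplace transform, the spectrum and resolvent of a non-self-adjoint $2\times2$ operator pencil, the analytic Fredholm theorem, two appendices of uniform bounds, a contour shift, and an interpolation theorem for weighted spaces.

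**What is new.** We replace these steps by two observations.

1. At a mixed vertex, the four coupled boundary conditions say that a single complex function $w$ satisfies $(w,w_\theta)|_{\theta=0}=ik\,(w,w_\theta)|_{\theta=\omega}$, where $k$ is comparable to $\sqrt\varepsilon$ (§3.4).
2. Under this condition, the second derivatives of $w$ are controlled by $k^{-1}\Delta w$, by an elementary argument that also covers pure vertices (§2).

No result of [2] and no theorem on corner regularity is assumed. Besides Lax–Milgram, traces and the usual inequalities, we use two textbook facts.

* **(A)** If $v\in H^1(B)$ and $\Delta v\in L^2(B)$ on a disc $B$, then $\|v\|_{H^2(B')}\le C(\|v\|_{H^1(B)}+\|\Delta v\|_{L^2(B)})$ on each smaller concentric disc $B'$ [3, Theorem 8.8].
* **(B)** For $1<q\le2$, the space $W^{2,q}(\Omega)$ embeds continuously in $H^{3-2/q}(\Omega)$ [4, §1.4.4].

**Credit.** The energy bounds in §3.1 and the choice of Dirichlet and Neumann combinations in §3.3 come from [2]. Logarithmic coordinates and angular expansions are classical [4, 5]. Step 2 of the lemma is a Rellich-type argument. Holomorphic weights appear in such arguments in [6], following an observation of Escauriaza, and reflected test functions are familiar from $T$-coercivity [1].

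## 2. An estimate on a strip

Let $S=\mathbb R\times(0,L)$, with coordinates $(t,\theta)$. Call a function *$\mu$-periodic* if its trace at $\theta=0$ is $\mu$ times its trace at $\theta=L$. For fixed $\beta>0$ write

$$[w]=\|e^{-\beta t}\nabla w\|+\|e^{-\beta t}\nabla^2w\|,$$

where $\nabla^2$ is the Hessian.

**Lemma.** *Assume either*

* *(i) $\mu=1$ and $\beta L<2\pi$, or*
* *(ii) $\mu=\pm ik$ with $0<k\le1$, and $\beta L<\pi/2$.*

*Let $w:S\to\mathbb C$ be $H^2$ on each rectangle $(-T,T)\times(0,L)$ and vanish for $t>0$. Suppose that $w$ and $w_\theta$ are $\mu$-periodic, and that $\nabla w$ and $e^{-\beta t}\Delta w$ belong to $L^2(S)$. Then*

$$[w]\le \frac{C(\beta,L)}{|\mu|}\,\|e^{-\beta t}\Delta w\|.$$

**Proof.** Put $D=\partial_t+i\partial_\theta$, $F=w_t-iw_\theta$ and $h=\Delta w$. Then $F\in L^2(S)$ is $\mu$-periodic and $DF=h$. It suffices to prove

$$\|e^{-\beta t}F\|+\|e^{-\beta t}\nabla F\|\le C|\mu|^{-1}\|e^{-\beta t}h\|,\tag{3}$$

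because the same estimate for $(\bar w,\bar\mu)$ controls $w_t+iw_\theta$.

*Step 1: the bound on $F$.* The solutions of $e^{-izL}=\mu$ are

$$z_n=\frac{2\pi n-\arg\mu+i\log|\mu|}{L},\qquad n\in\mathbb Z.$$

By (i) or (ii), no $\operatorname{Re}z_n$ lies in $(0,\beta]$. The number $\delta=\min_n|\operatorname{Re}z_n-\beta|$ is positive and independent of $k$.

For $g\in L^2(0,L)$ let $g_n=L^{-1/2}\int_0^Lg\,e^{-iz_n\theta}\,d\theta$. These are the ordinary Fourier coefficients of $ge^{-iz_0\theta}$, and $|e^{-iz_0\theta}|=|\mu|^{\theta/L}$. Parseval's identity gives

$$|\mu|^2\|g\|^2\le\sum_n|g_n|^2\le\|g\|^2.\tag{4}$$

Take these coefficients in $DF=h$. The boundary terms cancel by $\mu$-periodicity, leaving

$$F_n'-z_nF_n=h_n.$$

Since $h$ vanishes for $t>0$, it belongs to $L^2(S)$. Hence $F_n\in H^1(\mathbb R)$, so $F_n$ tends to zero at $\pm\infty$, and

$$F_n(t)=\begin{cases}\displaystyle\int_{-\infty}^te^{z_n(t-\tau)}h_n(\tau)\,d\tau,&\operatorname{Re}z_n\le0,\\[3mm]
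\displaystyle-\int_t^\infty e^{z_n(t-\tau)}h_n(\tau)\,d\tau,&\operatorname{Re}z_n>\beta.\end{cases}$$

In both cases $e^{-\beta t}|F_n|\le e^{-\delta|t|}*(e^{-\beta t}|h_n|)$. Young's inequality and (4) yield

$$\|e^{-\beta t}F\|\le\frac{2}{\delta|\mu|}\|e^{-\beta t}h\|.\tag{5}$$

*Step 2: the bound on $\nabla F$.* Let $G=e^{-\beta(t+i\theta)}F$. The weight is holomorphic, so $|DG|=e^{-\beta t}|h|$. Also $G\in L^2(S)$ by (5), and $G$ is $\rho$-periodic with $\rho=\mu e^{i\beta L}$. Choose a real number $c$ with

$$2c\operatorname{Im}\rho=1-|\rho|^2,$$

namely $c=0$ in case (i) and $c=\pm(1-k^2)/(2k\cos\beta L)$ in case (ii). Thus $|c|\le C/|\mu|$.

Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(0,L)$, let $(Rg)(\theta)=g(L-\theta)$, and put $A=(i+cR)\partial_\theta$. Then

$$(1-icR)D=(1-icR)\partial_t+A.\tag{6}$$

The choice of $c$ makes $A$ symmetric on $\rho$-periodic functions $\varphi,\psi\in H^1(0,L)$:

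$$\langle A\varphi,\psi\rangle-\langle\varphi,A\psi\rangle
=\Big(i\varphi\bar\psi+c\,\varphi\,\overline{R\psi}\Big)\Big|_0^L
=i\big(1-|\rho|^2-2c\operatorname{Im}\rho\big)\varphi(L)\overline{\psi(L)}=0.$$

Let $U\in C_c^\infty(\mathbb R;H^1(0,L))$ be $\rho$-periodic. Since $\langle RU_t,U_t\rangle$ is real and $A$ is symmetric, (6) gives

$$\operatorname{Re}\langle(1-icR)DU,U_t\rangle=\langle U_t,U_t\rangle+\frac12\frac{d}{dt}\langle AU,U\rangle.$$

Integrating in $t$, we get $\|U_t\|\le(1+|c|)\|DU\|$. As $iU_\theta=DU-U_t$, it follows that

$$\|\nabla U\|\le C|\mu|^{-1}\|DU\|.\tag{7}$$

By mollification in $t$, (7) holds for every $\rho$-periodic $U\in H^1(S)$ of bounded support. Apply it to $U=\chi(t/j)G$, where $\chi\in C_c^\infty(\mathbb R;[0,1])$ equals $1$ near $0$. Then $\|DU\|\le\|DG\|+Cj^{-1}\|G\|$. Letting $j\to\infty$ gives

$$\|\nabla G\|\le C|\mu|^{-1}\|e^{-\beta t}h\|.$$

Since $e^{-\beta t}|\nabla F|\le|\nabla G|+2\beta|G|$, this and (5) prove (3). ∎

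## 3. Proof of the theorem

We may assume $s>1$. We take $\varepsilon\le1$. For $\varepsilon>1$ the same argument, with constants depending on $\varepsilon$, proves membership in $H^s$.

### 3.1. Reduction to a local estimate

Subtracting the second equation of (2) from the first gives a bilinear form whose diagonal value is $\varepsilon\|\nabla u\|^2+\|\nabla\lambda\|^2$. By Poincaré's inequality and Lax–Milgram, (2) has a unique solution, and

$$E^2:=\varepsilon\|\nabla u\|^2+\|\nabla\lambda\|^2=-\int_\Omega f\lambda\le C\|f\|E.$$

If $f$ is compatible, use (1) with $\psi=\lambda$ and (2) with $\varphi=u_{\rm ex}$ to get

$$E^2=-\int_\Omega\nabla u_{\rm ex}\cdot\nabla\lambda=\varepsilon\int_\Omega\nabla u_{\rm ex}\cdot\nabla u\le\sqrt\varepsilon\,\|\nabla u_{\rm ex}\|E.$$

Equations (2) also give $\Delta u=-f/(1+\varepsilon)$, $\Delta\lambda=\varepsilon f/(1+\varepsilon)$ and, in the weak sense,

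$$u=\partial_\nu(u-\lambda)=0\ \text{ on }\Gamma,\qquad \lambda=\partial_\nu(\varepsilon u+\lambda)=0\ \text{ on }\tilde\Gamma.\tag{8}$$

Set

$$N(v)=\|v\|_{H^1(\Omega)}+\|\Delta v\|,\qquad M=N(u)+\varepsilon^{-1/2}N(\lambda).$$

Then $M\le C(\varepsilon^{-1/2}E+\|f\|)$. Hence $M\le C\varepsilon^{-1/2}\|f\|$ always, and $M\le CN(u_{\rm ex})$ if $f$ is compatible. Both estimates of the theorem therefore follow from

$$\sqrt\varepsilon\,\|u\|_{H^s}+\|\lambda\|_{H^s}\le CM.$$

Put $q=2/(3-s)\in(1,2]$. By (B) and compactness, it suffices to find around each point of $\overline\Omega$ a disc, independent of $\varepsilon$ and $f$, whose intersection $K$ with $\Omega$ satisfies

$$\sqrt\varepsilon\,\|\nabla^2u\|_{L^q(K)}+\|\nabla^2\lambda\|_{L^q(K)}\le CM.\tag{9}$$

### 3.2. Coordinates at a vertex

If $s=2$, take $\beta=1$. Otherwise take $\beta\in(s-1,1)$ close to $s-1$. By the hypothesis on $s$, we then have $\beta\omega<\pi$ at pure vertices and $\beta\omega<\pi/2$ at mixed vertices.

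At a vertex, choose polar coordinates and a small $r_0\le1$ such that $\Omega\cap\{r<r_0\}$ is the sector $0<\theta<\omega$. Let $\zeta$ be a smooth radial cutoff supported in $\{r<r_0\}$ and equal to $1$ on $K=\Omega\cap\{r<r_0/2\}$. Suppose that $N(v)<\infty$ and that $\zeta v$ is $H^2$ away from the vertex. Define

$$\hat v(t,\theta)=(\zeta v)\big|_{r=e^t}\qquad\text{on }\mathbb R\times(0,\omega).$$

This function is $H^2$ on bounded rectangles and vanishes for $t>0$. By conformal invariance of the Dirichlet integral, $\nabla\hat v\in L^2$. Since $\zeta$ is radial, $\hat v$ inherits any homogeneous Dirichlet or Neumann condition that $v$ satisfies on a side.

The area element is $r^2\,dt\,d\theta$. The chain rule gives $\Delta\hat v=r^2\Delta(\zeta v)$ and $r^2|\nabla^2(\zeta v)|\le C(|\nabla\hat v|+|\nabla^2\hat v|)$. Therefore

$$\|e^{-\beta t}\Delta\hat v\|=\|r^{1-\beta}\Delta(\zeta v)\|\le CN(v),\tag{10}$$

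$$\|\nabla^2v\|_{L^q(K)}\le C\|r^{1-\beta}\nabla^2v\|_{L^2(K)}\le C[\hat v].\tag{11}$$

The first inequality in (11) is trivial for $s=2$. For $s<2$ it is Hölder's inequality: $1/q=1/2+(2-s)/2$, and $r^{\beta-1}\in L^{2/(2-s)}(K)$ because $\beta>s-1$.

### 3.3. Points other than mixed vertices

Let $P\in\overline\Omega$ be such a point and let $N(v)<\infty$. If $P\in\partial\Omega$, assume that near $P$ the function $v$ satisfies either the homogeneous Dirichlet condition throughout or the homogeneous Neumann condition throughout. We claim that, near $P$,

$$\|\nabla^2v\|_{L^q(K)}\le CN(v).\tag{12}$$

At an interior point this follows from (A). At a point of an open edge it follows from (A) after odd or even reflection across the edge. In both cases $v$ is in fact $H^2$ near $P$.

At a pure vertex, §3.2 therefore applies. Extend $\hat v$ across $\theta=\omega$ to a function $w$ on $\mathbb R\times(0,2\omega)$, oddly in the Dirichlet case and evenly in the Neumann case. The boundary condition at $\theta=\omega$ ensures that $w$ is $H^2$ on bounded rectangles. The one at $\theta=0$ ensures that $w$ and $w_\theta$ each have equal traces at $0$ and $2\omega$. Case (i) of the Lemma with $L=2\omega$, together with (10) and (11), gives (12).

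At interior points and points of $\Gamma$, apply (12) to $u$ and $u-\lambda$, as (8) permits. Both satisfy $N(\cdot)\le M$, so (9) follows.

At points of $\tilde\Gamma$, apply (12) to $\lambda$ and $\varepsilon u+\lambda$. Both satisfy $N(\cdot)\le\sqrt\varepsilon M$. Hence

$$\varepsilon\|\nabla^2u\|_{L^q(K)}+\|\nabla^2\lambda\|_{L^q(K)}\le C\sqrt\varepsilon M,$$

which again implies (9).

We have also shown that $u$ and $\lambda$ are $H^2$ away from the vertices. In particular, (8) holds in the sense of traces on the open edges.

### 3.4. Mixed vertices

Orient $\theta$ so that the side $\theta=0$ lies in $\Gamma$ and the side $\theta=\omega$ lies in $\tilde\Gamma$. Define

$$k=\frac{\sqrt\varepsilon}{1+\sqrt{1+\varepsilon}},\qquad p=\sqrt\varepsilon\,\hat u-k\hat\lambda,\qquad m=k\sqrt\varepsilon\,\hat u+\hat\lambda.$$

Then $\sqrt\varepsilon/3\le k<1$ and $2k=(1-k^2)\sqrt\varepsilon$. Consequently

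$$\begin{aligned}
p+km&=(1+k^2)\sqrt\varepsilon\,\hat u,&\qquad p-km&=2k(\hat u-\hat\lambda),\\
m-kp&=(1+k^2)\hat\lambda,&\qquad m+kp&=(1-k^2)(\varepsilon\hat u+\hat\lambda).
\end{aligned}\tag{13}$$

So the boundary conditions (8) become

$$p=-km,\quad p_\theta=km_\theta\quad\text{at }\theta=0;\qquad m=kp,\quad m_\theta=-kp_\theta\quad\text{at }\theta=\omega.$$

Now set

$$w(t,\theta)=p(t,\theta)+i\,m(t,\omega-\theta).$$

Suppressing $t$, we find

$$\begin{aligned}
w(0)&=p(0)+im(\omega)=-km(0)+ikp(\omega)=ik\,w(\omega),\\
w_\theta(0)&=p_\theta(0)-im_\theta(\omega)=km_\theta(0)+ikp_\theta(\omega)=ik\,w_\theta(\omega).
\end{aligned}$$

Thus case (ii) of the Lemma applies, with $L=\omega$ and $\mu=ik$. By (10),

$$[w]\le\frac Ck\|e^{-\beta t}\Delta w\|\le\frac Ck\big(\sqrt\varepsilon\,N(u)+N(\lambda)\big)=C\,\frac{\sqrt\varepsilon}{k}\,M\le3CM.$$

The functions $p$ and $m$ are real, so $[p],[m]\le[w]$. The left column of (13) then gives $\sqrt\varepsilon\,[\hat u]+[\hat\lambda]\le CM$, and (11) gives (9). The theorem is proved. ∎

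## 4. Two remarks

**Smooth domains.** The companion result [2, Theorem 2.1] states the same estimates with $s=2$ when $\Omega\subset\mathbb R^d$ is of class $C^{1,1}$ and $\Gamma$, $\tilde\Gamma$ have disjoint closures. In that setting, (12) with $q=2$ is the classical local $H^2$ estimate for the Dirichlet or Neumann problem. Hence §3.1 and the two applications of (12) in §3.3 prove that result too.

**The corner exponents.** We have $1/k=\sqrt{1+1/\varepsilon}+\sqrt{1/\varepsilon}$, which is the number $\gamma_\varepsilon$ of [2]. For $\mu=ik$ and $L=\omega$, the numbers $\pm z_n$ and $\pm\bar z_n$ are exactly the exponents $(\pi/2+j\pi\pm i\log\gamma_\varepsilon)/\omega$, $j\in\mathbb Z$, found there. Bourgeois and Chesnel turned to Kondratiev's method because they did not know whether the angular eigenfunctions form a basis. In the unknown $w$, the angular modes are simply $e^{iz_n\theta}$: the ordinary Fourier basis multiplied by one nonvanishing function.
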